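\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bH}{{}^{\rho}\!\boldsymbol{H}}
\newcommand{\hF}{{}^{\rho}\!F}
\newcommand{\dA}{\, i\,dz\wedge d\bar z}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Weber--Schafheitlin Formula over $\BC$]
{On a Direct Proof of the Weber--Schafheitlin Formula over Complex Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Qi's formula for the Hankel--Mellin
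transform of Bessel functions over $\BC$. The integral over a large disc is
moved to the boundary, where it splits into products of classical integrals
over $\BR_+$. The proof uses neither differential equations nor Mellin or
Hankel inversion, and it treats the absolutely and the conditionally convergent
ranges together.
\end{abstract}

\subjclass[2020]{33C10, 33C05, 44A15}
\keywords{Bessel functions, Hankel transform, hypergeometric function}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Of the integrals of Weber--Schafheitlin type, the easiest to evaluate is
\begin{equation}\label{eq: classical}
\begin{split}
\int_0^\infty I_a(vx)K_b(wx)\,x^{\rho-1}dx
={}&\frac{2^{\rho-2}v^a}{w^{\rho+a}}\,
\frac{\Gamma((\rho+a+b)/2)\,\Gamma((\rho+a-b)/2)}{\Gamma(1+a)}\\
&\cdot{}_2F_1\Big(\frac{\rho+a+b}{2},\frac{\rho+a-b}{2};1+a;
\frac{v^2}{w^2}\Big),
\end{split}
\end{equation}
for $0<\Re(v)<\Re(w)$ and $\Re(\rho+a)>|\Re(b)|$ (compare
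\cite[13.45 (1)]{Watson}). Here $I_a(z)$ and $K_b(z)$ are the modified Bessel
functions, and $v$, $w$ have their principal arguments. As we recall in
\S\ref{sec: classical}, one has only to expand $I_a(vx)$ and integrate term by
term.

\subsection{The formula of Qi}

The Bessel functions over $\BC$ are the kernels of the Kuznetsov and Vorono\"i
formulae at a complex place \cite{BM,Qi-Bessel}. In \cite[Theorem 2.1]{Qi}, Qi
expressed the Mellin transform of a product of two such functions in terms of
hypergeometric functions. His explicit spectral formulae over $\BQ(i)$ rest on
this result, which is Theorem \ref{thm: main} below.

Termwise integration is not available over $\BC$, since the Bessel functions
decay only like $1/|z|$, and Qi's proof is indirect. He determines the
asymptotic of the integral at the origin from estimates for oscillatory
integrals and a Mellin formula, itself deduced from \cite[Theorem A.1]{Qi-BE}.
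He then constructs a Hankel transform on distributions in order to derive two
differential equations for the integral, and concludes by a uniqueness lemma.

A second route is offered by the earlier work of Neretin \cite[\S 1]{Neretin},
which builds on that of Ismagilov. Up to normalization, the Bessel and
hypergeometric functions considered here are his ${}_0G_2^{\BC}$ and
${}_2G_2^{\BC}$, and his convolution theorem gives the formula when both factors
are square integrable, which requires $\Re(\rho)<1$. This route goes through the
Plancherel theorem on $\BC^\times$ and the residue expansions of an infinite
family of conditionally convergent Mellin--Barnes integrals. The range
$1\leqslant\Re(\rho)<3/2$ needs a further argument.

\subsection{Bilinear relations}

The principle that an integral of $f(z)g(\bar z)$ over a surface is bilinear in
line integrals of $f$ and $g$, and its proof by a primitive and Stokes' theorem,
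go back to Riemann. For multivalued integrands the principle appears in the works
of Dotsenko and Fateev \cite{DF} and of Kawai, Lewellen, and Tye \cite{KLT}; see
also \cite{BD}. Schnetz \cite{Schnetz} computes integrals over $\BC$ by means of
single-valued primitives, and Fres\'an, Sabbah, and Yu \cite{FSY} establish
bilinear relations for moments of $I_0(x)$ and $K_0(x)$. We borrow this
principle, but shall not need any result from these papers.

\subsection{Purpose of the paper}

Our aim is to deduce Qi's formula directly from \eqref{eq: classical}. We regard
$z$ and $\bar z$ as independent variables and integrate the series of the
integrand term by term in $z$ alone. The resulting primitive is single-valued,
and it turns the integral over the disc $|z|\leqslant R$ into an integral over a
semicircle. On the semicircle the primitive may be replaced by its limits at
$z=\pm\infty$, which are given by \eqref{eq: classical}, at the total cost of
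$O(R^{2\Re(\rho)-3})$. What remains is an integral in $\bar z$ alone, and it is
evaluated by \eqref{eq: classical} again.

The only facts on special functions that we quote are
\eqref{eq: I and K}--\eqref{eq: Mellin K}. All the integrals that need to be
bounded are bounded trivially.

\section{Main Result: The Complex Bessel Integral Formula}

Let $\nu,\mu,\rho\in\BC$ and $p,d\in\BZ$. The definitions below are those of
\cite[\S 2]{Qi}. Multivalued functions are viewed on the Riemann surface of
$\log z$, and we always take $\arg(\bar z)=-\arg(z)$. The form
$i\,dz\wedge d\bar z$ is twice the Lebesgue measure.

\subsection{Bessel functions over $\BC$}

For $z\in\BC^\times$, put
\begin{equation}\label{eq: defn B}
\bB_{\nu,p}(z)=\frac{J_{-\nu-p}(4\pi z)J_{-\nu+p}(4\pi\bar z)
-J_{\nu+p}(4\pi z)J_{\nu-p}(4\pi\bar z)}{\sin(\pi\nu)}.
\end{equation}
This function is single-valued and even in $z$. It is entire in $\nu$, because
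the numerator vanishes for $\nu\in\BZ$.

\subsection{Hypergeometric functions over $\BC$}

Call $(\nu,\mu,\rho)$ \emph{generic} if none of the six numbers $\nu$, $\mu$,
$\rho\pm\nu\pm\mu$ is an integer. Put
\begin{equation}\label{eq: defn F}
\hF_a^b(z)=
\frac{\Gamma\big(\frac{\rho+a+b}{2}\big)\Gamma\big(\frac{\rho+a-b}{2}\big)}
{\Gamma(1+a)}\,z^{a/2}\,
{}_2F_1\Big(\frac{\rho+a+b}{2},\frac{\rho+a-b}{2};1+a;z\Big),
\end{equation}
and, for generic parameters and $z\in\BC^\times\smallsetminus[1,\infty)$,
\begin{equation}\label{eq: defn H}
\bH_{\nu,p}^{\mu,d}(z)=\sum_{\pm}\pm
\frac{\cos(\pi(\rho\pm\nu))-(-1)^{d+p}\cos(\pi\mu)}{\sin(\pi\nu)}\,
\hF_{\pm(\nu+p)}^{\mu+d}(z)\,\hF_{\pm(\nu-p)}^{\mu-d}(\bar z).
\end{equation}
At non-generic parameters, and for $z\in[1,\infty)$, the function
$\bH_{\nu,p}^{\mu,d}(z)$ is defined by continuity. Our proof will show that the
limits exist wherever they occur in the theorem.

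\subsection{Hankel--Mellin transform over $\BC$}

\begin{thm}\label{thm: main}
Let $u\in\BC^\times$ and
\begin{equation}\label{eq: range}
|\Re(\nu)|+|\Re(\mu)|<\Re(\rho)<3/2.
\end{equation}
If $u=\pm1$, assume also that $\Re(\rho)<1$. Then
\begin{align}
\label{eq: main 1}
\iint_{\BC^\times}\bB_{\nu,p}(uz)\bB_{\mu,d}(z)|z|^{2\rho-2}\dA
&=\frac{2}{(2\pi)^{2\rho+2}}\,\bH_{\nu,p}^{\mu,d}(u^2),\\
\label{eq: main 2}
\iint_{\BC^\times}\bB_{\nu,p}(z)\bB_{\mu,d}(uz)|z|^{2\rho-2}\dA
&=\frac{2}{(2\pi)^{2\rho+2}|u|^{2\rho}}\,\bH_{\nu,p}^{\mu,d}(1/u^2).
\end{align}
The integrals converge absolutely if $\Re(\rho)<1$, and in all cases as limits of
integrals over expanding discs centered at $0$.
\end{thm}

This is slightly stronger than \cite[Theorem 2.1]{Qi}, where the whole circle
$|u|=1$ is excluded when $\Re(\rho)\geqslant1$. It suffices to prove
\eqref{eq: main 1}, since \eqref{eq: main 2} follows on replacing $u$ by $1/u$
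and then $z$ by $uz$.

\section{Preliminaries}

All implied constants are locally uniform in the orders and in $\rho$.

\subsection{The classical Bessel functions}\label{sec: classical}

By \cite[\S 3.7]{Watson}, we have
\begin{equation}\label{eq: I and K}
\begin{gathered}
I_a(z)=e^{-\pi ia/2}J_a(ze^{\pi i/2})
=\sum_{n=0}^\infty\frac{(z/2)^{a+2n}}{n!\,\Gamma(a+n+1)},\\
K_a(z)=\frac{\pi}{2}\,\frac{I_{-a}(z)-I_a(z)}{\sin(\pi a)}.
\end{gathered}
\end{equation}
In particular, $I_a(ze^{\pm\pi i})=e^{\pm\pi ia}I_a(z)$. For fixed $\eta>0$ and
$|z|\geqslant\eta$, the expansions in \cite[\S 7.23]{Watson} give
\begin{align}
\label{eq: bound I}
I_a(z)&\ll|z|^{-1/2}e^{\Re(z)}, & |\arg(z)|&\leqslant\pi/2-\eta,\\
\label{eq: bound K}
K_a(z)&\ll|z|^{-1/2}e^{-\Re(z)}, & |\arg(z)|&\leqslant3\pi/2-\eta.
\end{align}
Finally, by \cite[13.21 (8)]{Watson},
\begin{equation}\label{eq: Mellin K}
\int_0^\infty K_b(x)\,x^{s-1}dx
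=2^{s-2}\,\Gamma\Big(\frac{s+b}{2}\Big)\Gamma\Big(\frac{s-b}{2}\Big),
\qquad \Re(s)>|\Re(b)|.
\end{equation}

For real $0<v<w$, we obtain \eqref{eq: classical} by inserting the series of
$I_a(vx)$ and applying \eqref{eq: Mellin K} with $s=\rho+a+2n$; the sum and the
integral converge absolutely. By \eqref{eq: bound I} and \eqref{eq: bound K},
both sides of \eqref{eq: classical} are holomorphic in $(v,w)$ on the convex
domain $0<\Re(v)<\Re(w)$, so the formula holds there.

\subsection{The Bessel function in two variables}

For $a-a'\in2\BZ$, and for independent variables $z$ and $z'$, put
\begin{equation}\label{eq: B two variables}
B_{a,a'}(z,z')=\frac{I_{-a}(z)I_{-a'}(z')-I_a(z)I_{a'}(z')}{\sin(\pi a)}.
\end{equation}
From \eqref{eq: defn B} and \eqref{eq: I and K} we get
\begin{equation}\label{eq: B = B}
\bB_{\nu,p}(iz/4\pi)=B_{\nu+p,\,\nu-p}(z,\bar z).
\end{equation}
For $z'=\bar z$, the next lemma is the known expression of $\bB_{\nu,p}$ by
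Hankel functions (see \cite[\S 3.2]{Qi}).

\begin{lem}\label{lem: KK}
We have
\begin{equation}\label{eq: KK}
B_{a,a'}(z,z')=\frac{2i}{\pi^2}
\big(K_a(z)K_{a'}(z'e^{\pi i})-K_a(ze^{-\pi i})K_{a'}(z')\big).
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume $a\notin\BZ$. Write $q=e^{\pi ia}=e^{\pi ia'}$,
$I_\pm=I_{\pm a}(z)$, and $I'_\pm=I_{\pm a'}(z')$. The difference in
\eqref{eq: KK} is $\pi^2/(4\sin^2(\pi a))$ times
\begin{multline*}
(I_--I_+)(q^{-1}I'_--qI'_+)-(qI_--q^{-1}I_+)(I'_--I'_+)\\
=(q^{-1}-q)(I_-I'_--I_+I'_+),
\end{multline*}
and $q^{-1}-q=-2i\sin(\pi a)$.
\end{proof}

For any $\varepsilon>0$, we have the bounds
\begin{equation}\label{eq: bound B}
\bB_{\nu,p}(z)\ll
\begin{cases}
|z|^{-2|\Re(\nu)|-\varepsilon}, & |z|\leqslant1,\\
|z|^{-1}, & |z|\geqslant1.
\end{cases}
\end{equation}
The first is read off from the series when $\nu$ is at distance at least
$\varepsilon/4$ from $\BZ$, even without the $\varepsilon$ in the exponent, and
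it follows for the other $\nu$ by the maximum principle. The second follows from
\eqref{eq: B = B}, \eqref{eq: KK}, and \eqref{eq: bound K}, since by evenness we
may take $0\leqslant\arg(z)\leqslant\pi$ in \eqref{eq: B = B}.

\section{Analytic Lemmas}

\begin{defn}\label{defn: primitive}
Let $f(z)$ be a finite sum of functions $z^{\alpha-1}E(z)$, with
$\alpha\notin\BZ$ and $E$ entire. Its termwise primitive $f^\natural(z)$ is
obtained by replacing each power $z^{\gamma-1}$ in the expansion of $f(z)$ by
$z^\gamma/\gamma$. For a function of $(z,z')$, this operation is applied to the
variable $z$.
\end{defn}

The expansion of $f$ is unique, so $f^\natural$ is well defined and linear in
$f$. Note that $f$ need not be integrable at $0$.

\subsection{A lemma of Stokes type}

Let $C_R$ denote the semicircle $z=Re^{i\theta}$, with $\theta$ running from $0$
to $\pi$.

\begin{lem}\label{lem: Stokes}
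Let $\phi(z,z')$ be a finite sum of functions
$z^{\alpha-1}z'^{\,\alpha'-1}E(z^2,z'^{\,2})$, with $E$ entire,
$\alpha\notin\BZ$, $\alpha-\alpha'\in2\BZ$, and $\Re(\alpha+\alpha')>0$. Then
\[
\iint_{|z|\leqslant R}\phi(z,\bar z)\dA
=2i\int_{C_R}\phi^\natural(z,\bar z)\,d\bar z.
\]
\end{lem}

\begin{proof}
Both sides may be computed term by term, so let
$\phi=z^{\alpha-1}z'^{\,\alpha'-1}$. The two sides are then
\[
\frac{2R^{\alpha+\alpha'}}{\alpha+\alpha'}
\int_0^{2\pi}e^{i(\alpha-\alpha')\theta}d\theta
\qquad\text{and}\qquad
\frac{2R^{\alpha+\alpha'}}{\alpha}
\int_0^{\pi}e^{i(\alpha-\alpha')\theta}d\theta.
\]
They agree if $\alpha=\alpha'$, and otherwise both vanish.
\end{proof}

\subsection{The primitive of the classical integrand}

\begin{lem}\label{lem: primitive}
Let $0<\Re(v)<\Re(w)$, and suppose that $b$ and $\rho+a\pm b$ are not integers.
Put $f(z)=I_a(vz)K_b(wz)z^{\rho-1}$ and $\omega=e^{\pi i(\rho+a)}$. Then
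\begin{equation}\label{eq: three terms}
\omega^{-1}f^\natural(ze^{\pi i})+\omega f^\natural(ze^{-\pi i})
=2\cos(\pi b)f^\natural(z).
\end{equation}
Moreover, for fixed real $y$ and on the principal branch,
\begin{equation}\label{eq: limit}
\lim_{x\to+\infty}f^\natural(x+iy)=2^{\rho-2}w^{-\rho}\;\hF_a^b(v^2/w^2),
\end{equation}
locally uniformly in all the parameters, where
$\arg(v^2/w^2)=2\arg(v)-2\arg(w)$.
\end{lem}

\begin{proof}
By \eqref{eq: I and K}, only the powers $z^{\rho+a\pm b+2n}$ occur in
$f^\natural(z)$, and each of them satisfies \eqref{eq: three terms}.

By \eqref{eq: bound I} and \eqref{eq: bound K}, $f(x+iy)$ decays exponentially as
$x\to+\infty$, uniformly for bounded $y$. Hence the limit in \eqref{eq: limit}
exists, locally uniformly, and equals
\[
f^\natural(1)+\int_1^\infty f(x)\,dx.
\]
This expression is meromorphic in $\rho\in\BC$. For $\Re(\rho)$ large it is the
integral in \eqref{eq: classical}, and so \eqref{eq: limit} holds for all the
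$\rho$ in question.
\end{proof}

\section{Proof of Theorem \ref{thm: main}: The Hankel--Mellin Transform}

Assume \eqref{eq: range}, and set
\[
\Phi_R(u)=\iint_{|z|\leqslant R/4\pi}
\bB_{\nu,p}(uz)\bB_{\mu,d}(z)|z|^{2\rho-2}\dA.
\]
By \eqref{eq: bound B}, this is continuous in $(u,\nu,\mu,\rho)$ and holomorphic
in $(\nu,\mu,\rho)$. For brevity, write
\[
a=\nu+p,\qquad a'=\nu-p,\qquad b=\mu+d,\qquad b'=\mu-d,\qquad\beta=\Re(\rho).
\]
Until \S\ref{sec: conclusion}, we suppose that $(\nu,\mu,\rho)$ is generic and
that $u^2\notin[1,\infty)$.

\subsection{Reduction to a semicircle}

The numbers $1+u$ and $1-u$ are either both positive or linearly independent over
$\BR$. So there is an open arc of $w$ on the unit circle with
$\Re((1\pm u)w)>0$, and we choose one with $\Re(uw)\neq0$. Both sides of
\eqref{eq: main 1} are even in $u$, so we may assume that
\[
v=uw,\qquad |w|=1,\qquad 0<\Re(v)<\Re(w).
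\]
The same $w$ serves for all nearby $u$, so the estimates below are locally
uniform in $u$ as well. Put
\[
\phi(z,z')=B_{a,a'}(vz,\bar vz')\,B_{b,b'}(wz,\bar wz')\,(zz')^{\rho-1}.
\]
By \eqref{eq: B two variables}, $\phi$ is a sum of four functions as in Lemma
\ref{lem: Stokes}, with $\alpha=\rho+\sigma a+\tau b$ and
$\alpha'=\rho+\sigma a'+\tau b'$ for $\sigma,\tau\in\{\pm1\}$. Indeed
$\alpha\notin\BZ$ by genericity, $\alpha-\alpha'=2(\sigma p+\tau d)$, and
$\alpha+\alpha'=2(\rho+\sigma\nu+\tau\mu)$ has positive real part. After the
change $z\to iwz/4\pi$, \eqref{eq: B = B} and Lemma \ref{lem: Stokes} give
\begin{equation}\label{eq: semicircle}
(4\pi)^{2\rho}\,\Phi_R(u)=2i\int_{C_R}\phi^\natural(z,\bar z)\,d\bar z.
\end{equation}

Apply Lemma \ref{lem: KK} to $B_{b,b'}$. Then $\phi=\phi_1+\phi_2$, with
\begin{equation}\label{eq: phi 12}
\begin{split}
\phi_1(z,z')&=\phantom{-}\frac{2i}{\pi^2}B_{a,a'}(vz,\bar vz')\,
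K_b(wz)K_{b'}(\bar wz'e^{\pi i})\,(zz')^{\rho-1},\\
\phi_2(z,z')&=-\frac{2i}{\pi^2}B_{a,a'}(vz,\bar vz')\,
K_b(wze^{-\pi i})K_{b'}(\bar wz')\,(zz')^{\rho-1}.
\end{split}
\end{equation}
To separate the variables, we introduce
\begin{gather*}
f_\pm(z)=I_{\pm a}(vz)K_b(wz)z^{\rho-1},\qquad
g_\pm(z)=I_{\pm a'}(\bar vz)K_{b'}(\bar wz)z^{\rho-1},\\
\omega_\pm=e^{\pi i(\rho\pm a)}=e^{\pi i(\rho\pm a')},\qquad
c_\pm=\pm\frac{2i}{\pi^2\sin(\pi a)}.
\end{gather*}
Under $z\to ze^{\pi i}$, both $I_{\pm a}(vz)z^{\rho-1}$ and
$I_{\pm a'}(\bar vz)z^{\rho-1}$ are multiplied by $-\omega_\pm$. Inserting
\eqref{eq: B two variables} into \eqref{eq: phi 12}, we therefore find
\begin{equation}\label{eq: separated}
\begin{split}
\phi_1(z,z')&=\phantom{-}\sum_\pm c_\pm\,\omega_\pm^{-1}
f_\pm(z)\,g_\pm(z'e^{\pi i}),\\
\phi_2(z,z')&=-\sum_\pm c_\pm\,\omega_\pm\,
f_\pm(ze^{-\pi i})\,g_\pm(z').
\end{split}
\end{equation}
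By Lemma \ref{lem: primitive}, $f_\pm^\natural$ and $g_\pm^\natural$ have limits
$A_\pm$ and $A'_\pm$ at $+\infty$. Since $|w|=1$,
\begin{equation}\label{eq: AA}
A_\pm A'_\pm=2^{2\rho-4}\;\hF_{\pm a}^{b}(u^2)\;\hF_{\pm a'}^{b'}(\bar u^2).
\end{equation}

\subsection{Asymptotic of the primitive}

The main term below comes from \eqref{eq: separated}. The error term is estimated
from \eqref{eq: phi 12}, in which the two halves of $B_{a,a'}$ are kept together.

\begin{lem}\label{lem: asymptotic}
For $R\geqslant1$, uniformly for $z\in C_R$, we have
\[
\phi^\natural(z,\bar z)=\sum_\pm c_\pm A_\pm
\big(\omega_\pm^{-1}g_\pm(\bar ze^{\pi i})+\omega_\pm\,g_\pm(\bar z)\big)
+O(R^{2\beta-4}).
\]
\end{lem}

\begin{proof}
Let $L_1$ and $L_2$ be the paths that rise from $z$ to $z+i$ and then run
horizontally to infinity, $L_1$ to the right and $L_2$ to the left. On them we
take $0\leqslant\arg(t)\leqslant\pi$. The termwise primitive of
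$-f_\pm(te^{-\pi i})$ is $f_\pm^\natural(te^{-\pi i})$. By \eqref{eq: limit},
$f_\pm^\natural(t)\to A_\pm$ along $L_1$ and
$f_\pm^\natural(te^{-\pi i})\to A_\pm$ along $L_2$. So, by
\eqref{eq: separated}, the main term is the limit of $\phi_1^\natural(t,\bar z)$
along $L_1$ plus the limit of $\phi_2^\natural(t,\bar z)$ along $L_2$, and the
error is exactly
\begin{equation}\label{eq: tails}
-\int_{L_1}\phi_1(t,\bar z)\,dt-\int_{L_2}\phi_2(t,\bar z)\,dt.
\end{equation}

On both paths $|t|\geqslant1$. Now apply \eqref{eq: KK} to the factor $B_{a,a'}$
in \eqref{eq: phi 12}. The arguments of $t$, $te^{-\pi i}$, $\bar z$,
$\bar ze^{\pi i}$ lie in $[-\pi,\pi]$, and those of $v$, $w$ in
$(-\pi/2,\pi/2)$. Hence \eqref{eq: bound K} applies to every $K$-Bessel function
that occurs, and it yields
\begin{align*}
\phi_1(t,\bar z)&\ll|tz|^{\beta-2}
\exp\big(|\Re(v(t-z))|-\Re(w(t-z))\big),\\
\phi_2(t,\bar z)&\ll|tz|^{\beta-2}
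\exp\big(|\Re(v(t-z))|+\Re(w(t-z))\big).
\end{align*}
We have $t-z=x+iy$ on $L_1$ and $t-z=-x+iy$ on $L_2$, with $x\geqslant0$ and
$0\leqslant y\leqslant1$. So each exponential is $O(e^{-\delta x})$ on its own
path, where $\delta=\Re(w-v)>0$. Moreover,
$R\leqslant|t|+x+1\leqslant(x+2)|t|$ and $0<2-\beta<2$, whence
$|tz|^{\beta-2}\leqslant(x+2)^2R^{2\beta-4}$. It follows that \eqref{eq: tails}
is $O(R^{2\beta-4})$.
\end{proof}

\subsection{Evaluation of the main term}

As $z$ traverses $C_R$, $\bar z$ moves from $R$ to $Re^{-\pi i}$. Omitting the
subscript $\pm$, we have
\begin{align*}
\int_{C_R}\big(\omega^{-1}g(\bar ze^{\pi i})+\omega g(\bar z)\big)d\bar z
&=\Big[-\omega^{-1}g^\natural(z'e^{\pi i})+\omega g^\natural(z')
\Big]_{z'=R}^{z'=Re^{-\pi i}}\\
&=\omega^{-1}g^\natural(Re^{\pi i})+\omega g^\natural(Re^{-\pi i})
-(\omega+\omega^{-1})g^\natural(R)\\
&=2\big(\cos(\pi b)-\cos(\pi(\rho\pm a))\big)g^\natural(R),
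\end{align*}
by \eqref{eq: three terms} and $\cos(\pi b')=\cos(\pi b)$. Thus
\eqref{eq: semicircle} and Lemma \ref{lem: asymptotic} give
\[
(4\pi)^{2\rho}\,\Phi_R(u)=\frac{8}{\pi^2}\sum_\pm\pm
\frac{\cos(\pi(\rho\pm a))-\cos(\pi b)}{\sin(\pi a)}\,A_\pm\,g_\pm^\natural(R)
+O(R^{2\beta-3}).
\]
The trigonometric quotient is the one in \eqref{eq: defn H}, as we see on
multiplying its numerator and denominator by $(-1)^p$. Now let $R\to\infty$.
Since $\beta<3/2$ and $g_\pm^\natural(R)\to A'_\pm$, we obtain from
\eqref{eq: AA} that
\begin{equation}\label{eq: final}
\lim_{R\to\infty}\Phi_R(u)
=\frac{8\cdot2^{2\rho-4}}{\pi^2(4\pi)^{2\rho}}\,\bH_{\nu,p}^{\mu,d}(u^2)
=\frac{2}{(2\pi)^{2\rho+2}}\,\bH_{\nu,p}^{\mu,d}(u^2),
\end{equation}
locally uniformly for generic $(\nu,\mu,\rho)$ and $u^2\notin[1,\infty)$.

\subsection{Conclusion}\label{sec: conclusion}

At the remaining points $(u,\nu,\mu,\rho)$ of the theorem, the right-hand side of
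\eqref{eq: main 1} is defined by continuity from the dense set covered by
\eqref{eq: final}. So it is enough to show that $\Phi_R$ converges uniformly near
each of these points.

First, let $u^2\notin[1,\infty)$ and let $(\nu,\mu,\rho)$ be arbitrary in the
range \eqref{eq: range}. For $r>0$ small, the points $(\nu+s,\mu+s,\rho+3s)$
satisfy \eqref{eq: range} when $|s|\leqslant r$, and are generic when $|s|=r$
because $3\pm1\pm1\neq0$. This persists, with the same $r$, on a compact
neighborhood of $(\nu,\mu,\rho)$. The maximum principle in $s$, applied to
$\Phi_R-\Phi_{R'}$, carries the uniform convergence from $|s|=r$ to $s=0$.

Next, let $u^2\in(1,\infty)$. Denote by $\Phi_R^*$ the integral $\Phi_R$ with
$(\nu,p)$ and $(\mu,d)$ interchanged. The change $z\to z/u$ shows that, on all of
$\BC^\times$,
\begin{equation}\label{eq: symmetry}
\Phi_R(u)=|u|^{-2\rho}\,\Phi^*_{|u|R}(1/u),
\end{equation}
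and the previous case applies near $1/u$.

Finally, if $u=\pm1$, then $\Re(\rho)<1$ by hypothesis. For such $\rho$ and every
$u\in\BC^\times$, the integral converges absolutely and locally uniformly by
\eqref{eq: bound B}. This completes the proof of Theorem \ref{thm: main}.
\qed

\begin{rem}
No transformation law of ${}_2F_1$ has been used. In the range
\eqref{eq: range}, the reciprocity formula
$|z|^\rho\cdot\bH_{\nu,p}^{\mu,d}(z)=\bH_{\mu,d}^{\nu,p}(1/z)$ of
\cite[Lemma 3.3]{Qi}, for $z\neq0,1$, now follows from \eqref{eq: symmetry} and
Theorem {\rm\ref{thm: main}}.
\end{rem}

\end{document}
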